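# On the joint posterior density of random means and its exact smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lijoi and Prünster gave an integral expression for the posterior density of a single mean of a normalized random measure with independent increments (NRMI). We obtain the joint posterior distribution of any finite number of means, for every NRMI. We then determine how many derivatives the posterior density has, under a monotonicity condition satisfied by the standard NRMI's. Two explicit indices compete, one coming from the small jumps and one from the large jumps. Their minimum is always a lower bound for the Hölder exponent. It is the exact exponent when the first index is the smaller. For homogeneous NRMI's satisfying two mild conditions, it is the exact exponent for all but countably many values of the total mass. An example shows that exceptional values do occur.

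*Keywords:* Bayesian nonparametrics; completely random measures; Hölder regularity; normalized random measures; posterior distribution; vectors of random means

## 1. Introduction

The distribution theory of means of random probability measures goes back to Cifarelli and Regazzini [3] and is reviewed in [9]. Prior means of NRMI's were studied in [12], and those of the two-parameter Poisson–Dirichlet process in [5]. Our starting point is Theorem 3.1 of James, Lijoi and Prünster [7], which asserts that the posterior distribution of a real-valued mean of an NRMI has a density and expresses it as an iterated integral. Vectors of means have been treated for special priors. For the Dirichlet process, see [11] and [10], where absolute continuity is proved. Recently, Dolera and Favaro [4] used a regularized inversion to obtain a continuous joint density for the mean and variance of a Pitman–Yor process with $\theta\ge2$.

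We strengthen the theorem of [7] in two ways. First, we give a formula for the joint posterior distribution of $d$ means which holds for every NRMI. Second, for a wide class of NRMI's, we pass from the existence of a density to its exact order of smoothness. For one mean with a non-atomic base distribution, this order is

$$n-q+\min\{A(\mathbb X),\kappa\}-1. \tag{1}$$

Here $n$ is the sample size, $q$ the largest frequency in the sample, $A(\mathbb X)$ the activity of the small jumps and $\kappa$ the tail index of the large jumps. Theorem 3.2 gives the precise statement in any dimension.

The term $A(\mathbb X)$ has an antecedent in the work of Sato and Yamazato [14] on self-decomposable densities on the line. The dependence on ties resembles the dependence of a spline on the multiplicity of its knots; see [8]. Our main integral estimate is of Brascamp–Lieb type [1], and its proof borrows the entropy method of [2].

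Section 2 fixes the notation, Section 3 states the results and Section 4 specializes them. Section 5 records what is left open. All proofs are in the Appendix.

## 2. Preliminaries and notation

Let $\tilde\mu$ be a completely random measure on a Polish space $\mathbb X$, with intensity $\nu(dv,dx)=\rho(dv|x)\alpha(dx)$. The measure $\alpha$ is $\sigma$-finite and non-atomic, and $\int(1\wedge v)\rho(dv|x)<\infty$ for all $x$. Set

$$\psi_x(z)=\int_0^\infty(1-e^{-zv})\rho(dv|x),\qquad \psi(f)=\int\psi_x(f(x))\,\alpha(dx),\qquad \tau_l(z|x)=\int_0^\infty v^le^{-zv}\rho(dv|x).$$

We assume that $\nu$ is infinite and $\psi(1)<\infty$, so that the NRMI $\tilde P=\tilde\mu/\tilde\mu(\mathbb X)$ is well defined. We fix a measurable $g:\mathbb X\to\mathbb R^d$ with $\psi(|g|)<\infty$, which is the condition for $\tilde P(g)=\int g\,d\tilde P$ to exist [12].

Let $\mathbf X$ be a sample of size $n\geq1$ from $\tilde P$, with distinct values $X_1^*,\dots,X_k^*$ and frequencies $n_1,\dots,n_k$. Put $g_j=g(X_j^*)$ and $q=\max_jn_j$. Statements about the posterior are meant for almost every sample.

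Let $\mathbb Q$ be the image of $\mathbb P\otimes\bigotimes_jv^{n_j}\rho(dv|X_j^*)$ under the map $(\tilde\mu,J_1,\dots,J_k)\mapsto\mu=\tilde\mu+\sum_jJ_j\delta_{X_j^*}$, and write $T=\mu(\mathbb X)$. For integers $m\ge0$, define $L_m(f)=\mathbb Q[T^me^{-\mu(f)}]$. Explicitly,

$$L_0(f)=e^{-\psi(f)}\prod_{j=1}^k\tau_{n_j}(f(X_j^*)|X_j^*),\qquad L_m(f)=(-\partial_w)^mL_0(f+w)\big|_{w=0}. \tag{2}$$

Once its latent variable is integrated out, Theorem 1 of [6] says that the posterior distribution of $\tilde\mu$ is

$$\Gamma(n)Z^{-1}\,T^{-n}\,\mathbb Q(d\mu),\qquad Z=\int_0^\infty u^{n-1}L_0(u)\,du\in(0,\infty). \tag{3}$$

## 3. Posterior distribution of vectors of means

### 3.1. An expression valid for every NRMI

**Theorem 3.1.** *Let $\tilde P$ be any NRMI and choose $m\ge0$ with $p:=n+m>d$. For $\varepsilon>0$, the integral*

$$\varphi_\varepsilon(\sigma)=\frac{\Gamma(n)}{(2\pi)^d\,\Gamma(p-d)Z}\int_0^\infty\!\!\int_{\mathbb R^d}u^{p-1}e^{-\varepsilon^2|\eta|^2/2}\,L_m\big(u[1-\mathrm i\eta\cdot(g-\sigma)]\big)\,d\eta\,du \tag{4}$$

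*converges absolutely and defines a probability density on $\mathbb R^d$. As $\varepsilon\downarrow0$, it converges weakly to the posterior distribution of $\tilde P(g)$, and almost everywhere to the density of its absolutely continuous part. It converges in $L^1$ if and only if that distribution is absolutely continuous.*

*Remark 3.1.* Formula (4) is useful even for $d=1$, because the integral in (14) of [7] can diverge. Take the Dirichlet process with $g=\mathbb 1_B$, $\alpha(B)=\alpha(B^c)=1/2$, and two observations in $B^c$. The inner integral of that formula is then a multiple of
$$\int_0^\infty t\,\mathrm{Im}\{(1-\mathrm it(1-z))^{-1/2}(1+\mathrm itz)^{-5/2}\}\,dt\sim-\tfrac23z^{-3/2}\qquad(z\downarrow0),$$
which is not integrable in $z$.

### 3.2. Smoothness of the posterior density

Let $\kappa=\sup\{r:\int_{\{v>1\}}v^r\nu(dv,dx)<\infty\}$. We use the following condition.

**(R)** $\kappa>0$ and $\rho(dv|x)=\lambda(v|x)v^{-1}dv$, where $\lambda(\cdot|x)\in C^q(0,\infty)$ and $(-1)^i\lambda^{(i)}(\cdot|x)\ge0$ for $0\le i\le q$.

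For a sample without ties, the condition on $\lambda$ only says that it is $C^1$ and non-increasing. If $\lambda$ is completely monotone, as it is for every NRMI treated in Section 4 of [7], it holds for all samples.

Define the possibly infinite measure $A(dx)=\lambda(0+|x)\alpha(dx)$. A *flat* is a non-empty proper affine subspace of $\mathbb R^d$. We call $g$ *non-degenerate* if $A(g\notin F)>0$ for every flat $F$; otherwise $\tilde P(g)$ lies in a fixed flat and has no density. With minima over all flats, set

$$s_0=\min_F\Big\{A(g\notin F)+\sum_{g_j\notin F}n_j-\operatorname{codim}F\Big\}, \tag{5}$$

$$s_\infty=(\kappa-q)^++\min_F\Big\{\sum_{g_j\in F}(n_j\wedge\kappa)+\sum_{g_j\notin F}n_j-\operatorname{codim}F\Big\}. \tag{6}$$

For non-integer $s>0$, let $C^s$ be the space of functions on $\mathbb R^d$ with bounded derivatives up to order $\lfloor s\rfloor$, the highest being Hölder of order $s-\lfloor s\rfloor$. Let $s^*$ be the supremum of the $s$ for which $\tilde P(g)$ has a posterior density in $C^s$, with $s^*=0$ if there is no such $s$.

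**Theorem 3.2.** *Assume (R) and let $g$ be non-degenerate. Then the posterior distribution of $\tilde P(g)$ is absolutely continuous, and the following hold.*

*(i) $s^*\ge s_0\wedge s_\infty$. If this minimum is positive and $n>d$, then (4) with $m=0$ and $\varepsilon=0$ converges absolutely and equals the continuous posterior density at every $\sigma$.*

*(ii) If $s_0<s_\infty$, or if $\kappa=\infty$, then $s^*=s_0^+$.*

*(iii) Suppose that $\lambda$ does not depend on $x$ and that $\alpha=aP_0$, with $P_0$ a probability measure. Suppose also that $\mathbb E[\tilde\mu(|g|)^\varepsilon]<\infty$ for some $\varepsilon>0$, and that $\int_0^v\lambda=O(v\lambda(v))$ as $v\downarrow0$. Then, for fixed $\lambda,P_0,g,\mathbf X$ and all but countably many $a>0$,*
$$s^*=(s_0\wedge s_\infty)^+.$$

The moment condition in (iii) holds if $P_0(|g|)<\infty$. The other condition holds if $\lambda(0+)<\infty$, or if $\lambda$ is regularly varying at zero with index greater than $-1$.

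If $d=1$ and $\alpha\circ g^{-1}$ has no atoms, then $s_0\wedge s_\infty$ equals (1). If $\alpha\circ g^{-1}$ charges no hyperplane and there are no ties, then the $g_j$ are in general position and

$$s_0\wedge s_\infty=n+\min\{A(\mathbb X),\kappa\}-d-1. \tag{7}$$

One might expect (iii) to hold for every $a$. This is false.

**Proposition 3.1.** *There exist an NRMI and a real-valued $g$ satisfying the assumptions of Theorem 3.2(iii), with $\lambda$ completely monotone, such that $s_0\wedge s_\infty=5/2$ and $s^*\ge3$ on a set of samples of positive probability.*

## 4. Applications

Throughout this section, $g$ is non-degenerate.

### 4.1. Extended gamma NRMI

Here $\lambda(v|x)=e^{-\beta(x)v}$ and $A=\alpha$. If $\inf\beta>0$, then $\kappa=\infty$ and Theorem 3.2(ii) gives

$$s^*=\Big[\min_F\{\alpha_n(g\notin F)-\operatorname{codim}F\}\Big]^+,\qquad\alpha_n=\alpha+\sum_jn_j\delta_{X_j^*}.$$

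Thus $\beta$ affects the density but not its smoothness. For the Dirichlet process and $g=\mathbb 1_B$, this is the Hölder exponent of a beta density.

As a further illustration, let $\mathbb X=\mathbb R$ and $g(x)=(x,x^2)$, which determines the joint law of the mean and the variance. A line meets the parabola at most twice. Hence, for $k\ge2$, one has $s^*=(\alpha(\mathbb R)+n-q-q'-1)^+$, where $q'$ is the second largest frequency.

### 4.2. Generalized gamma and stable NRMI's

Let $\lambda(v)$ be proportional to $v^{-\gamma}e^{-\tau v}$, with $0<\gamma<1$. If $\tau>0$, both indices are infinite, so the joint posterior density is $C^\infty$ for all $n$ and $d$.

If $\tau=0$, then $s_0=\infty$ and $\kappa=\gamma$. The variable $\tilde\mu(|g|)$ is stable, so Theorem 3.2(iii) applies. Since the law of $\tilde P$ does not depend on $a$, there are no exceptional values, and

$$s^*=\Big[\min_F\Big\{n-\sum_{g_j\in F}(n_j-\gamma)-\operatorname{codim}F\Big\}\Big]^+.$$

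## 5. Concluding remarks

Theorem 3.1 uses only the form of (3). It therefore extends to mixtures of NRMI with kernel $\mathsf k$: one takes $\mathbb Q(d\mu)=\prod_i\mu(\mathsf k(Y_i,\cdot))\,\mathbb P(\tilde\mu\in d\mu)$ and replaces $g$ by its integral against the kernel.

Three questions are not settled here. We make no claim about smoothness without (R). When $\kappa<\infty$ and $s_\infty\le s_0$, we have only the lower bound unless the assumptions of (iii) hold. Finally, we do not describe the modulus of continuity at the critical order $s^*$.

## Appendix

Constants in $\lesssim$ may depend on the prior, $g$, the sample and fixed auxiliary parameters. Write $M$ for a vector with the posterior distribution of $\tilde P(g)$, and put $p=n+m$. Applying $z^{-p}=\Gamma(p)^{-1}\int_0^\infty u^{p-1}e^{-uz}du$ and (3), we get

$$K(\eta,\sigma):=\mathbb E[1-\mathrm i\eta\cdot(M-\sigma)]^{-p}=\frac{\Gamma(n)}{\Gamma(p)Z}\int_0^\infty u^pL_m(uf)\frac{du}u,\qquad f=1-\mathrm i\eta\cdot(g-\sigma). \tag{8}$$

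The integral is dominated by its value at $\eta=0$, which is finite. Put $\hat h(x)=\int h(\eta)e^{\mathrm i\eta\cdot x}d\eta$. For a Schwartz function $h$, the same gamma integral gives

$$\int h(\eta)K(\eta,\sigma)\,d\eta=\frac1{\Gamma(p)}\int_0^\infty r^{p-1}e^{-r}\,\mathbb E\,\hat h(r(M-\sigma))\,dr. \tag{9}$$

**Proof of Theorem 3.1.** Let $h(0)=1$ and $c_p=\Gamma(p)/[(2\pi)^d\Gamma(p-d)]$. By (9), $c_p\int h(\varepsilon\eta)K(\eta,\cdot)\,d\eta$ is the convolution of the law of $M$ with $\Phi_\varepsilon=\varepsilon^{-d}\Phi(\cdot/\varepsilon)$, where
$$\Phi(x)=\frac1{(2\pi)^d\Gamma(p-d)}\int_0^\infty r^{p-1}e^{-r}\hat h(-rx)\,dr.$$
Since $p>d$, the function $\Phi$ is bounded, continuous and integrable, with integral one. For $h(\eta)=e^{-|\eta|^2/2}$ it is also positive and radially decreasing, and the convolution is $\varphi_\varepsilon$ by (8). The assertions are now the standard properties of such approximate identities; see [15]. □

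Theorem 3.2 requires three lemmas.

**Lemma A.1.** *Let $p>d$, let $s>0$ be a non-integer, and suppose that $\sup_\sigma\int_{|\eta|\ge R}|K(\eta,\sigma)|\,d\eta\lesssim(1+R)^{-s}$ for $R\ge0$. Then $\varphi=c_p\int K(\eta,\cdot)\,d\eta$ is a density of $M$ and belongs to $C^s$.*

**Proof.** In the preceding proof, take $h\in C_c^\infty$ equal to one on the unit ball. The convolutions converge uniformly to $\varphi$ at rate $\varepsilon^s$. So $\varphi$ is a bounded continuous density of $M$, and $\|\varphi-\varphi*\Phi_\varepsilon\|_\infty\lesssim\varepsilon^s$.

Let $\Upsilon$ be a Littlewood–Paley kernel, and let $\Upsilon'$ be a Schwartz function of integral zero with $\Upsilon'*\Upsilon=\Upsilon$. By continuity of translation in $L^1$, we may fix $R$ so large that $\|\Upsilon'*\Phi_R\|_1\le1/2$. The identity
$$\Upsilon_\varepsilon*\varphi=\Upsilon_\varepsilon*(\varphi-\varphi*\Phi_{R\varepsilon})+(\Upsilon'_\varepsilon*\Phi_{R\varepsilon})*(\Upsilon_\varepsilon*\varphi)$$
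gives $\|\Upsilon_\varepsilon*\varphi\|_\infty\lesssim\varepsilon^s$. This is the Littlewood–Paley characterization of $C^s$. □

Write $F_\delta$ for the open $\delta$-neighborhood of a flat $F$.

**Lemma A.2.** *Let $B_1,B_2$ be finite measures on a compact set $\mathcal C\subset\mathbb R^d$, and let $b_0\ge0$ and $\delta,s>0$. Suppose that every flat $F$ satisfies*

$$\min\{b_0+B_1(F_\delta^c),\ (B_1+B_2)(F_\delta^c)\}\ge(1+\delta)\operatorname{codim}F+s. \tag{10}$$

*Put $\ell_\eta(z)=\log(1+|\eta\cdot(z-\sigma)|)$ and*
$$V(\eta)=b_0w+\int\ell_\eta\,dB_1+\int(\ell_\eta-w)^+dB_2.$$
*Then $\int_{|\eta|\ge R}e^{-V}d\eta\lesssim(1+R)^{-s}$, uniformly in $\sigma\in\mathbb R^d$ and $w,R\ge0$.*

**Proof.** Consider a non-constant affine function with unit coefficient vector and zero set $F$. Its modulus on $\mathcal C\setminus F_\delta$ is bounded below by a positive constant depending only on $\mathcal C$ and $\delta$. Partition $\{\eta\neq0\}$ according to the position of the normalized vector $(\eta,-\eta\cdot\sigma)$ in a fixed, sufficiently fine, finite partition of the sphere. For each piece there is then a hyperplane $F^*$ such that $|\eta\cdot(z-\sigma)|\ge c_0|\eta|$ for all $\eta$ in the piece and $z\in\mathcal C\setminus F^*_\delta$. Here $c_0>0$ does not depend on $\sigma$.

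It suffices to bound the integral $\mathcal J>0$ of $e^{-V}$ over a bounded part of one piece on which $|\eta|\ge R$. Let $\eta$ be random with density $e^{-V}/\mathcal J$ on this part, and set $N(z)=\mathbb E\,\ell_\eta(z)$. Then $\log\mathcal J=\mathrm{Ent}(\eta)-\mathbb EV$, where Ent is differential entropy. By Jensen's inequality,
$$\mathbb EV\ge\int_0^\infty b(t)\,dt,\qquad b(t)=\begin{cases}b_0+B_1(N>t),&t<w,\\(B_1+B_2)(N>t),&t\ge w.\end{cases}$$

Start from $F^0=\{\sigma\}$. For $i=1,\dots,d$, let $z_i$ minimize $N$ on $\mathcal C\setminus F^{i-1}_\delta$, which is non-empty by (10), and let $F^i$ be the affine hull of $F^{i-1}$ and $z_i$. Then $N(z_1)\le\dots\le N(z_d)$ and $|\det(z_i-\sigma)_i|\ge\delta^d$. Entropy is subadditive, and a real variable $Y$ satisfies $\mathrm{Ent}(Y)\le(1+\delta)\mathbb E\log(1+|Y|)+\log(2/\delta)$. Hence
$$\mathrm{Ent}(\eta)\le C+(1+\delta)\sum_iN(z_i)=C+(1+\delta)\int_0^\infty c(t)\,dt,\qquad c(t)=\#\{i:N(z_i)>t\}.$$

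If $c(t)\ge1$, then $N>t$ on $\mathcal C\setminus F_\delta^{d-c(t)}$, so (10) gives $b(t)\ge(1+\delta)c(t)+s$. If $c(t)=0$ and $t<\log(1+c_0R)$, then $N>t$ on $\mathcal C\setminus F^*_\delta$, so $b(t)\ge s$. Therefore $\log\mathcal J\le C-s\log(1+c_0R)$. □

From now on assume (R), and let $I=\{x:\lambda(0+|x)=\infty\}$. Each observation has a law dominated by $\alpha$. Thus, almost surely, $\int_1^\infty v^r\rho(dv|X_j^*)<\infty$ for all $r<\kappa$, and $X_j^*\in I$ implies that $g_j$ lies in the support of $\alpha|_I\circ g^{-1}$. We fix such a sample.

With $\mathrm{Ein}(z)=\int_0^1(1-e^{-zv})\,dv/v$, we have, for $\mathrm{Re}\,z\ge0$,

$$\psi_x(z)=\int_0^\infty\mathrm{Ein}(zw)\,(-\lambda'(w|x))\,dw. \tag{11}$$

In this half-plane, $\mathrm{Ein}(z)-\log z$ has a finite limit at infinity. Monotonicity of $\lambda$ therefore gives, for each $\delta>0$,

$$\mathrm{Re}\,\psi_x(z)\ge\lambda(\delta|x)\,\mathrm{Re}\,\mathrm{Ein}(\delta z)\ge\lambda(\delta|x)\{\log(1+|z|)-C_\delta\}. \tag{12}$$

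The measures $\lambda(\delta|x)\alpha(dx)$ are finite and increase to $A$ as $\delta\downarrow0$.

Given $0<\kappa'<\kappa$, put $e_j=n_j\wedge\kappa'$ and $e_0=(\kappa'-q)^+$. Let $\psi^\circ$ and $\lambda^\circ$ be obtained by halving $\lambda$ on $I$, which leaves $A$ unchanged.

**Lemma A.3.** *(a) Let $\mathrm{Re}\,z=u>0$, let $i\ge0$ be an integer, and let $0\le r\le n_j$ and $0\le r'\le i$ with $r+r'\le\kappa'$. Then*

$$u^i|z|^{n_j}|\tau_{n_j+i}(z|X_j^*)|\lesssim(1\wedge|z|)^r(1\wedge u)^{r'}, \tag{13}$$

*with an additional factor $(1+|z|)^{n_j+i}$ if $X_j^*\in I$. The function $\tau_{n_j}(\cdot|X_j^*)$ extends continuously to $\{\mathrm{Re}\,z\ge0,\ z\ne0\}$. If $X_j^*\notin I$, then $z^{n_j}\tau_{n_j}(z|X_j^*)$ has a positive limit at infinity in this set.*

*(b) Let $f$ be as in (8) and $\Lambda_j=|f(X_j^*)|$. If $m\ge(k+1)\kappa'$, then, uniformly in $u,\eta,\sigma$,*

$$|u^pL_m(uf)|\lesssim(1+\psi(u))^m(1\wedge u)^{e_0}\,e^{-\mathrm{Re}\,\psi^\circ(uf)}\prod_j\Lambda_j^{-n_j}(1\wedge u\Lambda_j)^{e_j}. \tag{14}$$

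*For every $m\ge0$, the same bound holds with $e_0$ replaced by zero.*

**Proof.** (a) Write $l=n_j$ and omit $X_j^*$. By Williamson's representation [18],
$$\lambda(v)=\int_v^\infty(1-v/w)^{l-1}\Theta(dw),\qquad\Theta(dw)=\frac{(-1)^l\lambda^{(l)}(w)\,w^{l-1}}{(l-1)!}\,dw.$$
The mass of $\Theta$ is $\lambda(0+)$, and $\Theta[2v,\infty)\le2^{l-1}\lambda(v)$. So $\int_0^1w\,d\Theta$ and $\int_1^\infty w^{\kappa'}d\Theta$ are finite. Moreover,
$$\tau_l(z)=\int w^lU(zw)\,\Theta(dw),\qquad U(z)=\int_0^1[v(1-v)]^{l-1}e^{-zv}dv.$$
Integration by parts gives $z^lU(z)=(l-1)!\,(1+(-1)^le^{-z})+O(1/|z|)$ at infinity in $\mathrm{Re}\,z\ge-1$. Dominated convergence and the Riemann–Lebesgue lemma yield the continuous extension and the limit $(l-1)!\,\lambda(0+)$.

Cauchy's estimate on the disc of radius $(1+\mathrm{Re}\,z)/2$ gives $|U^{(i)}(z)|\lesssim(1+|z|)^{-l}(1+\mathrm{Re}\,z)^{-i}$ for $\mathrm{Re}\,z\ge0$. The left side of (13) is therefore at most a constant times
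$$\int(1\wedge|z|w)^l(1\wedge uw)^i\,\Theta(dw).$$
Now use $1\wedge xw\le(1\wedge x)(1+w)$. When $\Theta$ is infinite, bound the part $w\le1$ by $|z|^lu^i\int_0^1w\,d\Theta$ instead.

(b) By (2), $u^pL_m(uf)$ is a finite linear combination of terms

$$e^{-\psi(uf)}\prod_ju^{n_j+i_j}\tau_{n_j+i_j}(uf(X_j^*)|X_j^*)\,\prod_lu^{r_l}\!\int\tau_{r_l}(uf(x)|x)\,\alpha(dx), \tag{15}$$

with $r_l\ge1$ and $\sum i_j+\sum r_l=m$. Each factor of the last product is $O(\psi(u))$, and is $O(u^{r_l\wedge\kappa'})$ for $u\le1$. To the first product apply (13) with $r=e_j$ and $r'=i_j\wedge(\kappa'-e_j)$. If $m\ge(k+1)\kappa'$, then some $i_j\ge\kappa'$ or $\sum r_l\ge\kappa'$. Either case supplies the factor $(1\wedge u)^{e_0}$.

It remains to absorb the additional factors for $X_j^*\in I$. Consider the finite-dimensional space of complex affine functions $z$ of $g$, modulo $\alpha|_I$-null functions, with any norm. Since $g_j$ is in the support of $\alpha|_I\circ g^{-1}$, we have $|z(X_j^*)|\lesssim\|z\|$. Let $\|z\|\to\infty$ with $\mathrm{Re}\,z\ge0$. Along subsequences, $z/\|z\|$ has a non-zero limit, so (12) and Fatou's lemma give $\mathrm{Re}\,\psi(z\mathbb 1_I)/\log\|z\|\to\infty$. Hence $\exp\{-\frac12\mathrm{Re}\,\psi(uf\mathbb 1_I)\}$ absorbs every power of $1+u\Lambda_j$. □

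**Proof of Theorem 3.2.** Since $\lambda$ is non-increasing, the vector $(\tilde\mu(\mathbb X),\tilde\mu(g))$ is self-decomposable. Since $g$ is non-degenerate, it is not concentrated on a hyperplane. Every such law is absolutely continuous [13]. Adding the fixed jumps, weighting by $T^{-n}$ and dividing by $T$ shows that $M$ has a density.

We shall use the following compactness fact. Every sequence of flats has a subsequence of constant dimension that either converges to a flat or leaves every bounded set. With Fatou's lemma, this shows in particular that the minima in (5) and (6) are attained.

***Part (i).*** Take a non-integer $s$ with $0<s<s_0\wedge s_\infty$. Choose $\kappa'$ so that (6), with $\kappa'$ in place of $\kappa$, exceeds $s$, and take $m$ large. Let $A_\delta$ be the image under $g$ of $(1-\delta)\lambda^\circ(\delta|x)\mathbb 1\{|g(x)|\le1/\delta\}\alpha(dx)$. Set
$$B_1=\sum_j(n_j-e_j)\delta_{g_j},\qquad B_2=A_\delta+\sum_je_j\delta_{g_j},\qquad b_0=e_0+\sum_{j=1}^ke_j-\delta.$$
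Then (10) holds for small $\delta$. Otherwise, the compactness fact and Fatou's lemma, applied to violating flats as $\delta\downarrow0$, would contradict the choice of $s$ and $\kappa'$.

Put $w=\log^+(1/u)$. Use (12) for a fraction $1-\delta$ of the exponent in (14), and $\mathrm{Re}\,\psi^\circ(uf)\ge\psi(u)/2$ for the rest. Since $\log\Lambda_j=\ell_\eta(g_j)+O(1)$, we obtain
$$|u^pL_m(uf)|\lesssim(1\wedge u)^\delta e^{-\delta\psi(u)/4}\,e^{-V(\eta)}.$$
By (12), the factor in front of $e^{-V}$ is integrable against $du/u$. Lemmas A.2 and A.1, with (8), give a density in $C^s$.

If $n>d$, repeat the argument with $m=0$ and with $e_0$ replaced by zero. The minimum in (6) equals $s_\infty$ when $\kappa\le q$, and $n-d$ otherwise, so it is positive. This proves the assertion about (4).

***Preparation for (ii) and (iii).*** Let $F$ be a flat of codimension $c$. After a rigid motion, write $g=(g',g'')\in\mathbb R^{d-c}\times\mathbb R^c$ with $F=\{x''=0\}$. If $c=d$, the variables in $\mathbb R^{d-c}$ are absent. Put
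$$n'=\sum_{g_j\notin F}n_j,\qquad b=A(g\notin F)+n'.$$
By Fubini's theorem, there is $\theta_0\ne0$ such that $\theta_0\cdot g''\ne0$ at $\alpha$-almost every point, and at every observation, where $g''\ne0$.

Choose $\chi\in C_c^\infty(\mathbb R^{d-c})$ with $\hat\chi>0$; an autocorrelation multiplied by a Gaussian will do. Let $h\ge0$ be smooth, of integral one, and supported in a small ball about $\theta_0$. For small $y>0$, set
$$f=1-\mathrm i\zeta\cdot g'-\mathrm i\theta\cdot g''/y,\qquad G_\theta(y)=\int\chi(\zeta)\int_0^\infty u^pL_m(uf)\frac{du}u\,d\zeta,\qquad G=\int h(\theta)G_\theta\,d\theta.$$
On the supports of $\chi$ and $h$, we have $\Lambda_j\asymp1/y$ if $g_j\notin F$, and $\Lambda_j\asymp1$ otherwise.

By (8) and (9), $G(y)$ is a constant multiple of $\int r^{p-1}e^{-r}\mathbb E[\hat\chi(rM')\hat h(rM''/y)]\,dr$. All moments of $\hat h$ vanish. Taylor's formula in $x''$ therefore shows that, for $p>d+s$,

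$$G(y)=O(y^{c+s})\quad\text{if $M$ has a density in } C^s. \tag{16}$$

Split $\mu$ into its restrictions to $\{g\in F\}$ and $\{g\notin F\}$, marked "in" and "out". The measure $\mathbb Q$ factorizes, so

$$L_m=\sum_{i=0}^m\binom miL^{\rm in}_{m-i}L_i^{\rm out}. \tag{17}$$

The factor $L^{\rm in}_m(uf)$ does not depend on $\theta$ or $y$, and
$$H(u):=u^p\int\chi(\zeta)L_m^{\rm in}(uf)\,d\zeta=u^p\,\mathbb Q^{\rm in}\big[T^me^{-uT}\hat\chi(u\mu(g'))\big]\ge0.$$

***Part (ii).*** If both indices are infinite, use (i). Otherwise $s_0<s_\infty$. Let $F$ attain (5), so that $b=c+s_0<\infty$. Either $F$ contains some $g_j$ or $A(g\in F)>0$, since otherwise $\{g_1\}$ would give a smaller value. Hence $H>0$. Also, no observation with $g_j\notin F$ lies in $I$. Since $s_0<s_\infty$, we can choose $\kappa'$ so that

$$E:=e_0+n'+\sum_{g_j\in F}e_j \tag{18}$$

exceeds $b$. Take $m$ large, and put $f_0=1+|\theta\cdot g''|/y$ and $\mathcal N=y^{n'}e^{-\psi^{\rm out}(f_0)}$. We claim that, for some complex $\omega_0\ne0$,

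$$\frac{G_\theta(y)}{\mathcal N}\longrightarrow\omega_0\int_0^\infty u^{-b}H(u)\frac{du}u\qquad\text{as }(\theta,y)\to(\theta_0,0). \tag{19}$$

By (11), $|z\psi_x'(z)|\le2\lambda(0+|x)$, and $r\psi_x'(r)$ increases to $\lambda(0+|x)$ for real $r>0$. Consequently, for $r\geq1$,
$$|\psi_x(z)-\psi_x(|z|)|\le\pi\lambda(0+|x),\qquad \psi_x(ur)-\psi_x(r)\ge\begin{cases}\lambda(0+|x)\log u,&u\le1,\\ \psi_x(u)-\psi_x(1),&u\ge1.\end{cases}$$
Subadditivity gives $|\psi_x(|f|)-\psi_x(f_0)|\le\psi_x(1+|\zeta||g|)$, which is $\alpha$-integrable. It follows from (14) that $|u^pL_m(uf)|/\mathcal N$ is $O(u^{E-b})$ for $u\le1$, and $O((1+\psi(u))^me^{-\psi(u)/2})$ for $u\ge1$. So the limit may be taken with $u$ and $\zeta$ fixed.

For almost every $x$ with $g(x)\notin F$, formula (11) gives
$$\psi_x(uf)-\psi_x(f_0)\to\lambda(0+|x)\Big\{\log u-\frac{\mathrm i\pi}2\,\mathrm{sgn}(\theta_0\cdot g''(x))\Big\}.$$
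The bounds above allow us to integrate this over $x$. With Lemma A.3(a), we get $L_0^{\rm out}(uf)/\mathcal N\to\omega_0u^{-b}$, where $\omega_0\neq0$ does not depend on $u$ or $\zeta$.

For $i\ge1$, expand $L_i^{\rm out}$ as in (15). Each term contains a factor of one of two kinds:

- $\tau_{n_j+i_j}$ with $i_j\ge1$, which is $o(y^{n_j})$ by the limit in Lemma A.3(a) and Cauchy's formula;
- $\int_{g\notin F}\tau_r(uf(x)|x)\,\alpha(dx)$, which tends to zero by the Riemann–Lebesgue lemma and dominated convergence.

Thus $L_i^{\rm out}(uf)/\mathcal N\to0$, and (17) gives (19).

The limit in (19) is non-zero, and $\mathcal N\gtrsim y^b$ because $\psi^{\rm out}(f_0)\le\psi(1+|g|)+A(g\notin F)\log(C/y)$. If the support of $h$ is small enough, it follows that $|G(y)|\gtrsim y^{c+s_0}$. By (16), $s^*\le s_0^+$.

***Part (iii).*** We may assume $\kappa<\infty$. As a function of $a$, the index $s_0$ is identically infinite or strictly increasing. In view of (ii), it suffices to treat $a$ in the interior $\mathcal A$ of the half-line $\{a:s_0>s_\infty\}$.

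If $\kappa\ge q$, take $F=\{g_j\}$ and $S=\{j\}$ for some $j$ with $n_j=q$. Otherwise, let $F$ attain (6) and put $S=\{j:g_j\in F,\ n_j>\kappa\}$, which is non-empty by minimality. In both cases,
$$z_0:=c+s_\infty=n-\sum_{j\in S}(n_j-\kappa),\qquad n'<z_0<b,$$
and the number $E$ in (18) increases to $z_0$ as $\kappa'\uparrow\kappa$. Fix $b'\in(z_0,b)$. By (12) and (13), uniformly for $\theta$ near $\theta_0$,

$$|L_0^{\rm out}(-\mathrm it\theta\cdot g'')|\lesssim t^{-n'}(1+t)^{n'-b'},\qquad t>0. \tag{20}$$

*Step 1: the exceptional set.* Write $\psi_*$ for the common function $\psi_x$, and put $\Psi(t)=\int\psi_*(-\mathrm it\theta_0\cdot g'')\,dP_0$. Define
$$\mathcal D(a)=\int_0^\infty t^{z_0-1}\prod_{g_j\notin F}\tau_{n_j}(-\mathrm it\theta_0\cdot g_j'')\;e^{-a\Psi(t)}\,dt.$$
For large $t$, monotonicity, the hypothesis on $\lambda$ and (12) give
$$|\mathrm{Im}\,\psi_*(\mathrm it)|\le t\int_0^{\pi/t}\lambda\lesssim\lambda(\pi/t)\lesssim\mathrm{Re}\,\psi_*(\mathrm it).$$
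Thus $|\mathrm{Im}\,\Psi|\lesssim1+\mathrm{Re}\,\Psi$, and $\mathcal D$ is real-analytic on $\mathcal A$ by (20).

By (11), $\mathrm{Re}\,\Psi$ increases strictly to infinity. So $e^{-\Psi}$ maps $[0,\infty]$ homeomorphically onto a Jordan arc. By Walsh's theorem [16], polynomials in $z$ are dense among the continuous functions on such an arc. If $\mathcal D$ vanished at $a,a+1,a+2,\dots$, the product of the $\tau_{n_j}$ would therefore vanish for all $t$. This is impossible, since by Schwarz reflection no factor vanishes on an interval. Hence $\mathcal D$ has countably many zeros.

Fix $a\in\mathcal A$ with $\mathcal D(a)\ne0$, and put
$$D(t)=\int h(\theta)L_0^{\rm out}(-\mathrm it\theta\cdot g'')\,d\theta,\qquad D^*(z)=\int_0^\infty t^{z-1}D(t)\,dt.$$
Then $D^*$ is holomorphic for $n'<\mathrm{Re}\,z<b'$. If the support of $h$ is small enough, $D^*(z_0)\ne0$.

*Step 2: the leading term.* Take $m\ge(k+2)\kappa$. We show that, for some $\varepsilon>0$,

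$$G(y)=G_0(y)+O(y^{z_0+\varepsilon}),\qquad G_0(y):=\int_0^{1/y}H(yt)D(t)\frac{dt}t. \tag{21}$$

Set $u=yt$ and
$$\Delta=u^pL_m(uf)-\mathbb 1_{\{u\le1\}}\,u^pL_m^{\rm in}(uf)\,L_0^{\rm out}(-\mathrm it\theta\cdot g'').$$
Fix $0<\delta\le\min\{1,\kappa/2,b'-z_0\}$ with $\mathbb E[\tilde\mu(1+|g|)^\delta]<\infty$, and let $\kappa'\in(\kappa/2,\kappa)$. For $u\le1$, (13) and (15) give

$$u^{n-n'+l}|L_l^{\rm in}(uf)|\lesssim u^{E-n'-e_0},\qquad u^{n'+i}|L_i^{\rm out}(uf)|\lesssim y^{n'}u^{i\wedge\kappa'}(1+t)^C. \tag{22}$$

The first bound improves to $u^{E-n'}$ when $l\ge(k+1)\kappa'$. Here and below, exponents denoted by $C$ do not depend on $\kappa'$.

Since $|uf|\ge t|\theta\cdot g''|/(1+|\zeta\cdot g'|)$, inequality (12) yields
$$(1+\psi(u))^me^{-\mathrm{Re}\,\psi^\circ(uf)}\lesssim(1+t)^{n'-b'}.$$
By (14), (20) and (22), both terms of $\Delta$ are therefore $O(y^Et^{E-n'}(1+t)^{n'-b'})$. In particular,

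$$|\Delta|\lesssim y^E\min\{t^\delta,t^{-\delta}\}. \tag{23}$$

Now let $u\le1$ and use (17). For $i\ge1$, either $m-i\ge(k+1)\kappa'$ or $i\ge\kappa'$. Since $\kappa'-e_0\ge\delta$, (22) shows that each of these terms contributes $O(y^{n'}u^{E-n'+\delta}(1+t)^C)$ to $\Delta$. For $i=0$ we use
$$|L_0^{\rm out}(uf)-L_0^{\rm out}(-\mathrm it\theta\cdot g'')|\lesssim u^\delta(t+1/t)^C.$$
To see this, note that the two arguments differ by $u(1-\mathrm i\zeta\cdot g')$. The factors $e^{-\psi^{\rm out}}$ thus differ by $O(u^\delta\,\mathbb E[\tilde\mu(1+|g|)^\delta])$. For each $\tau_{n_j}$, integrate (13), with $i=1$, $r=0$ and $r'=\delta$, along the segment joining the arguments. Altogether,

$$|\Delta|\lesssim y^{E+\delta}(t+1/t)^C\qquad(u\le1). \tag{24}$$

Put $\gamma=\delta/(C+\delta)$. Use (24) for $y^\gamma\le t\le y^{-\gamma}$ and (23) elsewhere. This gives $\int|\Delta|\,dt/t\lesssim y^{E+\gamma\delta}$. Taking $\kappa'$ close to $\kappa$ proves (21).

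*Step 3: conclusion.* By (22), $H^*(z)=\int_0^1u^{-z-1}H(u)\,du$ converges for $\mathrm{Re}\,z<z_0$. For a lower bound on $H$, restrict $\mathbb Q^{\rm in}$ to the event that $J_j\in[1/u,2/u]$ for $j\in S$ and that the remaining part of $\mu(1+|g|)$ is at most a large constant. This gives
$$H(u)\gtrsim u^n\prod_{j\in S}\big[u^{-n_j}\lambda(2/u)\big],\qquad u\le1.$$
For any $\kappa''>\kappa$, there are $v_l\to\infty$ with $\lambda(v_l)\ge v_l^{-\kappa''}$. Integrating over the intervals $[2/v_l,4/v_l]$ shows that $H^*$ diverges for real $z>z_0$. By Landau's theorem [17, Chapter II], the Mellin transform of a non-negative function is singular at its abscissa of convergence. So $H^*$ is singular at $z_0$.

Suppose that $M$ has a density in $C^s$ with $s>s_\infty^+$, and take $m$ so large that also $p>d+s$. By (16) and (21), $G_0(y)=O(y^{z_0+\varepsilon})$ as $y\downarrow0$, for some $\varepsilon>0$. Fubini's theorem gives
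$$\int_0^\infty y^{-z-1}G_0(y)\,dy=H^*(z)D^*(z),\qquad n'<\mathrm{Re}\,z<z_0.$$
The left side is holomorphic near $z_0$, and $D^*(z_0)\ne0$. So $H^*$ extends across $z_0$, a contradiction. □

**Proof of Proposition 3.1.** Let $g$ take each of the values $-1,0,1$ on a set of $\alpha$-measure one. Consider samples with $k=2$, $(g_1,n_1)=(0,4)$ and $(g_2,n_2)=(1,3)$. Let
$$\lambda(v)=Ne^{-\sqrt Nv}+N^{-1/4}\int e^{-\beta v}\,\Pi(d\beta)+N^{-1}v^{-1/2},$$
where $\Pi$ is a finite measure with compact support in $(0,\infty)$. Then $\kappa=1/2$, $s_0=\infty$ and $s_\infty=5/2$.

We first choose $N$ and $\Pi$ so that
$$\mathcal D:=\int_0^\infty t^{5/2}\tau_3(-\mathrm it)\,e^{-2\mathrm{Re}\,\psi_*(\mathrm it)}dt=0.$$
We have $e^{-2\mathrm{Re}\,\psi_*(\mathrm it)}\le(1+t^2/N)^{-N}$. As $N\to\infty$, dominated convergence gives
$$N^{1/4}\mathcal D\to\mathcal D_\infty(\Pi):=2\iint t^{5/2}(\beta-\mathrm it)^{-3}e^{-t^2}\,dt\,\Pi(d\beta).$$
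Take for $\Pi$ the three measures $\delta_R$, $\delta_{1/R}$ and $\beta^{1/2}\mathbb 1_{[1/R,R]}(\beta)\,d\beta$. As $R\to\infty$, the arguments of $\mathcal D_\infty(\Pi)$ tend to $0$, $-\pi/2$ and $3\pi/4$, respectively. For large $R$, the origin is thus interior to the triangle spanned by the three values. The convergence in $N$ is uniform over convex combinations of the three measures. By a winding number argument, for large $N$ one such combination has $\mathcal D=0$.

Now take $m=0$, $y>0$ and $\omega=y+\mathrm i\sigma$. By (8), $K(1/y,\sigma)=Cy^7W(\omega)$, where
$$W(\omega)=\int_0^\infty t^6\,\tau_4(t\omega)\,\tau_3(t(\omega-\mathrm i))\,e^{-\psi_*(t\omega)-\psi_*(t(\omega-\mathrm i))-\psi_*(t(\omega+\mathrm i))}\,dt.$$
In the right half-plane, the explicit form of $\lambda$ gives
$$|\tau_l(z)|\lesssim|z|^{1/2-l},\qquad\tau_4(z)=C'z^{-7/2}+O(1),$$
$$\mathrm{Re}\,\psi_*(z)\gtrsim|z|^{1/2},\qquad|\psi_*(z)-\psi_*(z')|\lesssim|z-z'|^{1/2}.$$
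For $|\omega|\ge1/2$, these bounds yield $|W(\omega)|\lesssim y^{-5/2}$. For $|\omega|\le1/2$, they yield
$$W(\omega)=C'\omega^{-7/2}\,\mathcal D+O(|\omega|^{-3})=O(y^{-3}).$$
Since $|K|\le1$ and $K(-\eta,\sigma)=\overline{K(\eta,\sigma)}$, we obtain $|K(\eta,\sigma)|\lesssim(1+|\eta|)^{-4}$ uniformly in $\sigma$. Lemma A.1 gives $s^*\ge3$. □
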